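# Exact solution for the covering of a line by growing rays

Claude

*Autonomous unpublished manuscript*

**Abstract.** Seeds nucleate at a constant rate on the uncovered part of a line and emit rays that grow ballistically until they collide. Krapivsky and Ben-Naim solved this process for a single growth speed and argued that the uncovered fraction decays as $t^{-1}$ for every velocity distribution. We solve it for an arbitrary distribution, obtaining the coverage as a single explicit integral, all equal-time correlations, and the law of the set of points that are never covered. When rays grow in both directions, the $t^{-1}$ law holds if and only if the logarithm of the speed is integrable. Its amplitude depends on the speeds only through their geometric mean, and it equals the density of the never-covered points, which form a renewal process. When very slow rays destroy the law, these points form a Cantor set. The coverage formula also solves the one-dimensional Kolmogorov–Avrami model with random speeds and mutual blocking.

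## 1. Introduction

Crystallization, film growth and DNA replication all proceed by the nucleation of domains that expand until they meet [1–3]. When all domains grow at the same speed, they may be allowed to pass through one another without changing the covered region. This is the basis of the Kolmogorov–Avrami theory, and in one dimension it yields even the island size distribution [2–4]. The simplification is lost when the speeds are random. A slow domain can block a fast one, and the fate of a point depends on a chain of earlier events.

Krapivsky and Ben-Naim [5] introduced a basic model of this kind, in which each seed emits one ray with a random velocity. They solved it for simultaneous nucleation. For continuous (homogeneous) nucleation they used the one-sided method of Refs. [6] to derive an integro-differential equation for the coverage. They solved that equation for velocities $\pm1$, and inferred from a leading-order estimate that the uncovered fraction $\Phi(t)$ always decays as $t^{-1}$. The general solution and the general jammed state were left open.

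For grains that grow in both directions, Weinberg and Birnie [7] derived formulas that include blocking, which they evaluated approximately and compared with simulations. Central limit theorems for the number of seeds have since been proved in related models with random speeds [8,9]. We know of no earlier closed solution with blocking, continuous nucleation and general speeds.

Here we give such a solution. Let the velocity $v$ have any distribution without an atom at zero, and let $\langle\cdots\rangle$ denote the average over it. Put $v_\pm=\max(\pm v,0)$, $p_\pm={\rm Prob}(v_\pm>0)$ and $F_\pm(x)={\rm Prob}(v_\pm\le x)$, and set the nucleation rate to one. We show that the line is covered instantaneously unless

$$\langle\ln(1+v_+)\rangle+\langle\ln(1+v_-)\rangle<\infty. \tag{1}$$

Under this condition alone, $\Phi=\phi_+\phi_-$ with

$$\phi_\pm(t)=\frac{t}{\sqrt{2\pi}}\int_0^\infty dx\,e^{-xt^2/2}\,\sin\frac{\pi F_\pm(x)}{2}\,\exp\Big[-\tfrac12\big\langle\ln|x-v_\pm|\big\rangle\Big]. \tag{2}$$

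If $p_+p_->0$, then

$$\lim_{t\to\infty}t\,\Phi(t)=A\equiv\frac{\sqrt2\,\pi}{\Gamma(p_+/2)\,\Gamma(p_-/2)\,\sqrt{v_g}},\qquad v_g=e^{\langle\ln|v|\rangle}, \tag{3}$$

where $A=\infty$ if $v_g=0$. For finite $A$, the points that are never covered form a renewal process of density $A$, whose spacing distribution we compute. For infinite $A$ they form a Cantor set.

The process is constructed in section 2, and Eqs. (2) and (3) are proved in section 3. Section 4 gives the spatial structure at finite times, and section 5 describes the jammed state. Two-sided growth and time-dependent nucleation are treated in section 6. Throughout, $\simeq$ means that the ratio of the two sides tends to one.

## 2. The Covering Process

We work with a slightly more general model. Nucleation *attempts* $(x,\tau)$ form a Poisson process of unit intensity in the half-plane $\tau>0$. Each carries an independent pair of speeds $(v_-,v_+)\in[0,\infty)^2$, with an arbitrary joint distribution. An attempt at an uncovered point becomes a seed, and sends one tip to the left with speed $v_-$ and one to the right with speed $v_+$. A tip stops for good when it meets a seed or another tip. The *ray model* of Ref. [5] is the case in which exactly one of the two speeds is positive.

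Ties have probability zero and are ignored. We repeatedly use the Mecke formula [10]: the mean number of attempts with a given property is the integral over $(x,\tau)$ of the probability that an attempt inserted there has that property.

The *system* $(a,b)$ is the process that uses only the attempts with $a<x<b$. It is well defined, since it involves finitely many attempts up to any time. Let $T_-(a,b)$ and $T_+(a,b)$ be the times at which its rays first reach $a$ and $b$. The two sides of an interior point $x$ do not interact until $x$ is covered. A ray therefore first reaches $x$ at time $\min[T_+(a,x),T_-(x,b)]$.

To pass to the infinite line, say that an attempt $(y,\sigma)$ *threatens* $(x,\tau)$ if

- $\sigma<\tau$,
- its speed toward $x$ is at least $|x-y|/\tau$, and
- no attempt falls between $x$ and $y$ before time $\sigma$.

The position of any attempt is covered from the time of that attempt onward. Hence, in every system, only a threatening attempt can send a ray to $x$ by time $\tau$. The mean number of threats from the left is

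$$\int_0^\tau d\sigma\Big\langle\int_0^{v_+\tau}dr\,e^{-\sigma r}\Big\rangle\le\int_0^\tau d\sigma\Big\langle\frac{2v_+\tau}{1+v_+\tau\sigma}\Big\rangle=2\big\langle\ln(1+v_+\tau^2)\big\rangle, \tag{4}$$

and similarly from the right.

Assume Eq. (1). The bound (4) then vanishes as $\tau\to0$, so unthreatened attempts have positive density. By ergodicity of the Poisson process under spatial shifts, they occur arbitrarily far out in both directions. An unthreatened attempt succeeds in every system that contains it, and no other ray ever crosses its position. The entire history of a bounded region is therefore the same in all sufficiently large systems, and this defines the infinite process.

For the same reason, $T_+(-\infty,0)$ and $T_-(0,\infty)$ are well defined. Let $\phi_\pm(t)$ be the probabilities that they exceed $t$. By Eq. (4), $\phi_\pm(t)\to1$ as $t\to0$.

Points $x_1<\dots<x_n$ cut the line into pieces that evolve independently until one of the points is covered. Thus $\Phi=\phi_+\phi_-$, as in Ref. [5], and more generally

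$${\rm Prob}(x_1,\dots,x_n\text{ are uncovered at time }t)=\Phi(t)\prod_{i=1}^{n-1}q_t(x_{i+1}-x_i). \tag{5}$$

Here $q_t(l)$ is the probability that both $T_\pm(0,l)$ exceed $t$.

## 3. The Uncovered Fraction

Consider the right end of the system $(0,l)$. We drop the subscript $+$, so that $v$ stands for $v_+$ in one-sided formulas, and write $\phi(l,t)={\rm Prob}[T_+(0,l)>t]$.

An attempt $(x,\tau)$ with speed $v$ is the rightmost seed at time $t>\tau$ if and only if $T_+(0,x)>\tau$ and there is no attempt in the region

$$W=\big\{(x',\sigma):\ x<x'<l,\quad 0<\sigma<\min[t,\tau+(x'-x)/v]\big\}.$$

Indeed, if it is the rightmost seed, its own ray is the only one to have entered $(x,l)$. Then $W$ is uncovered, and an attempt in $W$ would have succeeded. Conversely, the two conditions ensure that the attempt succeeds and that all later attempts in $(x,l)$, up to time $t$, land behind its tip. The conditions involve disjoint regions and are independent.

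With $y=l-x$ and $w=y-v(t-\tau)$, the area of $W$ is

$$|W|=\begin{cases}v(t^2-\tau^2)/2+tw,& w>0,\\[2pt] y\tau+y^2/2v,& w\le0.\end{cases} \tag{6}$$

The point $l$ is uncovered precisely when there has been no attempt at all, or the rightmost seed has $w>0$. Therefore

$$\phi(l,t)=e^{-lt}+\int_0^t d\tau\Big\langle e^{-v(t^2-\tau^2)/2}\int_0^\infty dw\,e^{-tw}\,\phi\big(l-w-v(t-\tau),\tau\big)\Big\rangle, \tag{7}$$

with $\phi=0$ for negative lengths.

Introduce $f(z,t)=z\int_0^\infty dl\,e^{-zl}\phi(l,t)$, which tends to $f(0,t)\equiv\phi(t)$ as $z\to0$. Equation (7) becomes, for all $z\ge0$,

$$(t+z)f(z,t)=z+\int_0^t d\tau\,\Big\langle e^{-v[(t+z)^2-(\tau+z)^2]/2}\Big\rangle f(z,\tau). \tag{8}$$

At $z=0$ this is an integrated form of Eq. (16) of Ref. [5]. It is solvable because the integral is a convolution in the variable $(t+z)^2/2$. Define

$$J(z,\lambda)=\int_0^\infty dt\,e^{-\lambda(t+z)^2/2}f(z,t),\qquad g(\lambda)=\exp\Big[\tfrac12\langle\ln(\lambda+v)\rangle\Big].$$

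Multiplying Eq. (8) by $(t+z)e^{-\lambda(t+z)^2/2}$ and integrating over $t$ gives

$$-2\frac{\partial J}{\partial\lambda}=\frac z\lambda\,e^{-\lambda z^2/2}+\Big\langle\frac1{\lambda+v}\Big\rangle J. \tag{9}$$

This first-order equation has the integrating factor $g$. By Eq. (1), $g\simeq\sqrt\lambda$ as $\lambda\to\infty$. For $z=0$ the product $gJ$ is constant, and $\phi(0^+)=1$ fixes its value:

$$\int_0^\infty dt\,e^{-\lambda t^2/2}\phi(t)=\frac{\sqrt{\pi/2}}{g(\lambda)}. \tag{10}$$

For $z>0$ the product vanishes at infinity, so

$$J(z,\lambda)=\frac{z}{2g(\lambda)}\int_\lambda^\infty\frac{d\kappa}{\kappa}\,e^{-\kappa z^2/2}g(\kappa). \tag{11}$$

In particular, $\phi_+$ and $f_+$ depend only on the distribution of $v_+$.

To invert Eq. (10), note that $1/g$ is analytic off $(-\infty,0]$ and apply Cauchy's formula on a keyhole contour. Jensen's inequality gives $|1/g(\lambda)|\le\langle|\lambda+v|^{-1/2}\rangle$. This bound is at most $\epsilon^{-1/2}$ on the right semicircle of radius $\epsilon$, and at most $(R|\sin\beta|)^{-1/2}$ at $\lambda=Re^{i\beta}$. Neither arc contributes in the limit.

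On the banks $\lambda=-x\pm i\epsilon$, the bound is at most $\langle|x-v|^{-1/2}\rangle$, which is locally integrable in $x$. The phase of $1/g$ there tends to $\mp\pi F(x)/2$ for almost every $x$. Letting $\epsilon\to0$ and then $R\to\infty$, we obtain

$$\frac1{g(\lambda)}=\frac1\pi\int_0^\infty\frac{dx}{\lambda+x}\,\sin\frac{\pi F(x)}2\,\exp\Big[-\tfrac12\langle\ln|x-v|\rangle\Big]. \tag{12}$$

Since $(\lambda+x)^{-1}=\int_0^\infty dt\,t\,e^{-(\lambda+x)t^2/2}$, uniqueness of the Laplace transform gives Eq. (2) for almost every $t$. Its left side is monotone and its right side is continuous, so it holds for all $t>0$.

The function $1/g$ is familiar in statistics. Cifarelli and Regazzini [11] showed that the mean $M$ of a Dirichlet process of total mass $\theta$, based on the distribution of $v$, satisfies ${\mathbb E}(\lambda+M)^{-\theta}=e^{-\theta\langle\ln(\lambda+v)\rangle}$. The inversion (12) is standard in that theory, and the logarithmic moment in Eq. (1) is the condition for $M$ to be finite [12]. With $\theta=1/2$, our solution reads

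$$\phi(t)={\mathbb E}\,e^{-Mt^2/2}. \tag{13}$$

Freely overlapping rays would give $e^{-\langle v\rangle t^2/2}$. The whole effect of blocking is thus to replace the mean speed by the random mean $M$.

Condition (1) cannot be weakened. Suppose that $\langle\ln(1+v)\rangle=\infty$, and let $\bar\phi(t)=\limsup_{l\to\infty}\phi(l,t)$. Fatou's lemma applied to Eq. (7) gives Eq. (8) for $\bar\phi$, at $z=0$, with $\le$ in place of equality. Hence the transform $\bar J$ of $\bar\phi$ obeys $-2\bar J'\le\langle(\lambda+v)^{-1}\rangle\bar J$. Integrating from $1$ to $\lambda$ and using $\bar J(\lambda)\le\sqrt{\pi/2\lambda}$,

$$\bar J(1)\le\sqrt{\pi/2}\,\exp\Big[-\tfrac12\Big\langle\ln\frac{\lambda(1+v)}{\lambda+v}\Big\rangle\Big].$$

The right side tends to zero as $\lambda\to\infty$, by monotone convergence. So $\bar\phi(t)=0$ for every $t>0$, and covering is instantaneous in the limit of a large system. From now on Eq. (1) is assumed.

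We turn to long times, starting with $p={\rm Prob}(v>0)<1$. Write

$$g(\lambda)=\lambda^{(1-p)/2}h(\lambda),\qquad h(\lambda)=\exp\Big[\tfrac12\big\langle{\bf 1}_{v>0}\ln(\lambda+v)\big\rangle\Big].$$

By bounded convergence, $h(c\lambda)/h(\lambda)\to1$ as $\lambda\to0$ for every $c>0$, so $h$ is slowly varying. With $s=t^2/2$, Eq. (10) says that the decreasing function $\psi(s)=s^{-1/2}\phi$ has Laplace transform $\hat\psi=\sqrt\pi/g$.

Karamata's theorem [13] states that if $\psi$ is monotone and $\lambda^\rho\hat\psi(\lambda)$ is slowly varying at zero, with $\rho>0$, then $\psi(s)\simeq\hat\psi(1/s)/[s\,\Gamma(\rho)]$. Therefore

$$\phi(t)\simeq\frac{\sqrt\pi}{\Gamma\big((1-p)/2\big)}\exp\Big[-\tfrac12\big\langle\ln(1+vt^2/2)\big\rangle\Big]. \tag{14}$$

For the ray model with $p_+p_->0$, the two one-sided factors combine into

$$\Phi(t)\simeq\frac{\pi}{\Gamma(p_+/2)\Gamma(p_-/2)}\exp\Big[-\tfrac12\big\langle\ln(1+|v|t^2/2)\big\rangle\Big]. \tag{15}$$

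Equation (3) follows by monotone convergence. Together with the necessity of Eq. (1), this proves that **for $p_+p_->0$, the $t^{-1}$ law holds if and only if $\langle\,|\ln|v||\,\rangle<\infty$.**

Let us examine some special distributions. If the one-sided speed takes values $v_1<v_2$ with probabilities $1-b$ and $b$, then

$$\phi(t)=e^{-v_1t^2/2}\,{}_1F_1\big(b/2;\,1/2;\,-(v_2-v_1)t^2/2\big), \tag{16}$$

as one checks by inserting the series into Eq. (10). For $v_1=0$ and $v_2=1$ this solves $\phi''+t\phi'+b\phi=0$, and we recover the solution of Ref. [5].

If ${\rm Prob}(|v|\le x)=c/\ln(1/x)$ for small $x$, integration by parts gives $\langle\ln(\kappa+|v|)\rangle=-c\ln\ln(1/\kappa)+O(1)$. By Eq. (15), $\Phi$ is then of order $t^{-1}(\ln t)^{c/2}$.

Unidirectional growth, $p_+=1$, violates the $t^{-1}$ law even for ordinary distributions. If $v_g>0$, Eq. (10) gives the finite mean covering time $\int_0^\infty\Phi\,dt=\sqrt{\pi/2v_g}$, so $t\Phi\to0$.

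For example, let the velocity density behave as $cv^\mu$ near zero, with $\mu>-1$. Then $\langle\ln|x-v|\rangle\to\ln v_g$ as $x\to0$, because the range $v<2x$ contributes $O(x^{\mu+1}|\ln x|)$ and dominated convergence applies to the rest. The integral (2) is governed by small $x$, where $F\simeq cx^{\mu+1}/(\mu+1)$, and

$$\Phi(t)\simeq c\,\Gamma(\mu+1)\,2^{\mu+1/2}\sqrt{\pi/v_g}\;t^{-2\mu-3}. \tag{17}$$

## 4. Gaps and Islands

By Eq. (5), all equal-time correlations are determined by $q_t$, which involves both ends of an interval. Assume now that $v_+v_-=0$. This includes the ray model and also permits immobile seeds, which we need in the next section.

We claim that **the two exit times from an interval of exponentially distributed length are independent.** That is, with $H(l;t',t)={\rm Prob}[T_-(0,l)>t',\,T_+(0,l)>t]$,

$$Q(t',t)\equiv z\int_0^\infty dl\,e^{-zl}H(l;t',t)=f_-(z,t')\,f_+(z,t). \tag{18}$$

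If $T_+(0,l)\le t$, the right end was reached from the rightmost seed $(x,\tau)$, and the second line of Eq. (6) applies. This seed has $v_+>0$, so it emits nothing to the left. No seed ever appears to its right. Consequently $T_-(0,l)=T_-(0,x)$, and with $v=v_+$,

$$H(l;t',0)-H(l;t',t)=\int_0^t d\tau\Big\langle\int_0^{v(t-\tau)}dy\,e^{-y\tau-y^2/2v}H(l-y;t',\tau)\Big\rangle, \tag{19}$$

where $H=0$ for negative lengths. Transforming in $l$ gives

$$Q(t',t)+\int_0^t d\tau\,k(t,\tau)\,Q(t',\tau)=f_-(z,t'), \tag{20}$$

$$k(t,\tau)=\Big\langle\int_0^{v(t-\tau)}dy\,e^{-(z+\tau)y-y^2/2v}\Big\rangle.$$

Since $0\le k\le1/z$, this Volterra equation in $t$ has a unique bounded solution, by Gronwall's inequality. At $t'=0$ its right side is one and its solution is $f_+(z,t)$. The kernel does not involve $t'$, so linearity proves Eq. (18). In particular,

$$z\int_0^\infty dl\,e^{-zl}q_t(l)=f_+(z,t)f_-(z,t).$$

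We now use Kingman's theory of regenerative phenomena [14]. Suppose that a random subset of the half-line has $n$-point probabilities $q(x_1)q(x_2-x_1)\cdots q(x_n-x_{n-1})$, with $q(0^+)=1$. Then $\omega=\lim_{l\to0}[1-q(l)]/l$ exists. If $\omega$ is finite, these are the $n$-point probabilities of a sequence of exponential intervals of rate $\omega$, separated by intervals of identically distributed lengths $\ell$, with all lengths independent. Moreover,

$$\int_0^\infty dl\,e^{-zl}q(l)=\frac1{z+\omega\,(1-{\mathbb E}e^{-z\ell})}. \tag{21}$$

By Eq. (5), this applies to the uncovered set conditioned to contain the origin. We have $\omega\le t$ because $q_t(l)\ge e^{-lt}$. Since $f_+f_-\to\Phi>0$ as $z\to0$, the mean of $\ell$ is finite, and the stationary version of the alternating sequence has exactly the correlations (5).

Let $U_t$ be the closure of the uncovered set. It is a locally finite union of nondegenerate intervals, so its correlations determine its law. Hence $U_t$ consists of independent exponential gaps separated by independent covered islands.

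In the ray model $\omega=t$. Indeed, a short interval receives one attempt with probability $lt+O(l^2)$, and the resulting ray exits by time $t$ with probability tending to one. The gaps therefore have mean $1/t$ and number density $t\Phi(t)$, and the island length obeys

$${\mathbb E}\,e^{-z\ell}=1+\frac zt-\frac{z}{t\,f_+(z,t)f_-(z,t)}, \tag{22}$$

with $f_\pm$ determined by Eq. (11).

As a check, take $v\equiv1$, which is the Kolmogorov–Avrami model seen from a moving frame. Then $f_-=1$, and Eq. (8) gives

$$f_+=e^{-t^2/2-zt}\Big(1+z\int_0^t d\tau\,e^{\tau^2/2+z\tau}\Big).$$

Equation (22) reproduces the known island distribution of that model [2,4].

## 5. The Jammed State

Since $\Phi\to0$ by Eq. (10), the closed set $Z=\bigcap_tU_t$ has zero length. It need not be empty.

In the ray model, $Z$ is almost surely the set of points that are never covered. To see this, note that a covered point of $Z$ must be a seed that borders a gap forever. For a right-moving seed at $x$ this requires $T_+(-\infty,x)=\infty$. That event has probability $\phi_+(\infty)$, which vanishes whenever $p_+>0$. By the Mecke formula there is no such seed, and left-moving seeds are excluded in the same way.

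We find the law of $Z$ by taking a limit of regenerative sets, as was done for covering by independent intervals in Refs. [15]. Let $X_t$ be the first point of $U_t$ in $[0,\infty)$. The alternating sequence starts afresh at $X_t$, so $\Phi={\mathbb E}[q_t(l-X_t);\,X_t\le l]$ for every $l>0$. Transforming in $l$,

$${\mathbb E}\,e^{-zX_t}=\frac{\phi_+(t)}{f_+(z,t)}\,\frac{\phi_-(t)}{f_-(z,t)}. \tag{23}$$

As $t\to\infty$, $X_t$ increases to the first point $X$ of $Z$ in $[0,\infty)$, with $X=\infty$ if there is none.

Each factor in Eq. (23) is monotone in $t$. Indeed, making the left-moving seeds immobile leaves the first factor unchanged and turns the second into one. Hence the limits $r_\pm(z)=\lim_{t\to\infty}f_\pm/\phi_\pm$ exist in $[1,\infty]$. We claim that

$$r_\pm(z)=\frac{z}{\sqrt{2\pi}}\int_0^\infty\frac{d\kappa}\kappa\,e^{-\kappa z^2/2}g_\pm(\kappa). \tag{24}$$

By Eqs. (10) and (11), the right side is the limit of $J(z,\lambda)/J(0,\lambda)$ as $\lambda\to0$. There are two cases.

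- Suppose $\int\phi\,dt=\infty$. Replacing $t$ by $t+z$ in the Gaussian factor changes $J(0,\lambda)$ by at most $z$, which is negligible. The ratio is then asymptotically an average of $f/\phi$ with a weight that escapes to infinite times, so it tends to $r$.
- Suppose $\int\phi\,dt<\infty$. Then $g(0)>0$ and the integral in Eq. (24) diverges. Thus $\int f\,dt=\infty$, and $r=\infty$ as well.

This proves Eq. (24). If either of the integrals $r_\pm$ diverges, then $X=\infty$ almost surely, and $Z$ is empty by stationarity.

Suppose that both converge. Then $r_\pm(z)\to1$ as $z\to0$, because $g_\pm\simeq\sqrt\kappa$ at infinity, so $X$ is finite. By section 4, $U_t\cap[0,\infty)$ is $X_t$ plus the closed range of an independent subordinator (an increasing Lévy process) whose jumps are the islands. By Eq. (21), its Laplace exponent can be normalized to $z\Phi/(f_+f_-)$. This converges to

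$$\Psi(z)=\frac{z}{r_+(z)\,r_-(z)}. \tag{25}$$

If Laplace exponents converge pointwise to a nonzero limit that vanishes at $0^+$, the limit is the exponent of a subordinator, and the closed ranges converge in distribution [16]. The sets $U_t$ decrease to $Z$. Hence **$Z\cap[0,\infty)$ is distributed as $X$ plus the closed range of an independent subordinator with exponent $\Psi$**, where ${\mathbb E}e^{-zX}=\Psi(z)/z$.

The geometry of $Z$ is decided by $\Psi(\infty)$. If it is finite, the subordinator is a compound Poisson process and $Z$ is a renewal process. If it is infinite, the subordinator is strictly increasing. Then $Z$ has no isolated points, and since it has zero length it is a Cantor set.

Let $p_+p_->0$. Then $g_\pm=\kappa^{p_\mp/2}h_\pm$ with $h_\pm$ increasing, so both integrals converge. Substituting $\kappa=2y/z^2$ in Eq. (24) and using dominated convergence,

$$\lim_{z\to\infty}z^{-p_\pm}r_\pm(z)=\frac{2^{p_\mp/2}\,\Gamma(p_\mp/2)\,h_\pm(0)}{\sqrt{2\pi}}.$$

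Since $h_+(0)h_-(0)=\sqrt{v_g}$, we find $\Psi(\infty)=A$, the amplitude in Eq. (3). For $v_g=0$ the never-covered set is therefore a Cantor set. For $v_g>0$ it is a renewal process whose spacing $\ell$ obeys

$${\mathbb E}\,e^{-z\ell}=1-\frac{z}{A\,r_+(z)\,r_-(z)}. \tag{26}$$

The mean spacing is $1/A$. This explains the $t^{-1}$ law: the number density of gaps tends to the density $A$ of never-covered points, while the mean gap length is exactly $1/t$.

For unidirectional growth, $r_-=1$. In this case every point of the line is eventually covered if and only if

$$\int_0^1\frac{d\kappa}\kappa\,\exp\Big[\tfrac12\langle\ln(\kappa+v)\rangle\Big]=\infty. \tag{27}$$

Otherwise $\Psi=z/r_+$ is unbounded and a Cantor set survives. Complete covering occurs whenever $v_g>0$. For the family $F(x)=c/\ln(1/x)$ it occurs exactly when $c\le2$.

For velocities $\pm1$ with $p_+p_->0$, we have $g_\pm=\kappa^{p_\mp/2}(1+\kappa)^{p_\pm/2}$. Equation (24) is then an integral representation of a parabolic cylinder function [17], namely $r_\pm=e^{z^2/4}D_{p_\pm}(z)/D_{p_\pm}(0)$. The spacing distribution becomes

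$${\mathbb E}\,e^{-z\ell}=1-\frac{z\,e^{-z^2/2}}{D_{p_+}(z)\,D_{p_-}(z)}. \tag{28}$$

In the symmetric case there are $\sqrt2\,\pi/\Gamma(1/4)^2\approx0.338$ never-covered points per unit length.

Finally, let $n(l)$ be the number density of rays whose final length exceeds $l$. An attempt $(x,\tau)$ with velocity $v>0$ produces such a ray if and only if three independent events occur: $T_+(-\infty,x)>\tau$, no attempt falls in $(x,x+l)$ before the tip passes, and $T_-(x+l,\infty)>\tau+l/v$. This is the reasoning of Ref. [5], and it gives

$$n(l)=\sum_\pm\Big\langle{\bf 1}_{v_\pm>0}\int_0^\infty d\tau\,\phi_\pm(\tau)\,\phi_\mp(\tau+l/v_\pm)\,e^{-l\tau-l^2/2v_\pm}\Big\rangle. \tag{29}$$

With Eq. (2), this is explicit for every velocity distribution.

Let $p_+p_->0$ and $v_g>0$. Monotonicity of $\phi_\mp$ gives $n(l)\le\int_0^\infty d\tau\,\Phi(\tau)e^{-l\tau}\simeq A\ln(1/l)$ as $l\to0$. For a fixed speed and $l<v_\pm$, we have $\phi_\mp(\tau+l/v_\pm)\ge\phi_\mp(\tau+1)$, and $\phi_\mp(\tau+1)\simeq\phi_\mp(\tau)$ by Eq. (14). Fatou's lemma then supplies the matching lower bound, so

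$$n(l)\simeq A\ln(1/l),\qquad l\to0. \tag{30}$$

This corrects the $\ln^2(1/l)$ behavior stated for velocities $\pm1$ in Eq. (36) of Ref. [5]. It agrees with the logarithmic growth of the seed density found there.

## 6. Two-Sided Growth and Time-Dependent Nucleation

Sections 2 and 3 made no assumption on the joint distribution of the two speeds. The choice $v_+=v_-=v$ is the Kolmogorov–Avrami model with random speeds and blocking. Its uncovered fraction is exactly $\Phi=\phi^2$, with $\phi$ given by Eq. (2).

The result can be far from the value $e^{-\langle v\rangle t^2}$ for freely overlapping grains. For two speeds, Eq. (16) shows that $\Phi$ is of order $t^{-2b}e^{-v_1t^2}$, where $b<1$ is the fraction of fast attempts. For a speed density that behaves as $v^\mu$ near zero, Eq. (17) shows that the decay is algebraic, of order $t^{-4\mu-6}$.

The solution also extends to the nucleation rate $\alpha t^{\alpha-1}$, for any $\alpha>0$. The bound (4) becomes $2\langle\ln(1+v_+\tau^{1+\alpha})\rangle$, so the construction is unchanged. Put

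$$s=\frac{t^{1+\alpha}}{1+\alpha},\qquad s'=\frac{\tau^{1+\alpha}}{1+\alpha},\qquad\theta=\frac{\alpha}{1+\alpha}.$$

For $w>0$, the mean number of attempts in $W$ is $v(s-s')+t^\alpha w$. The infinite-length limit of Eq. (7) is then

$$t^\alpha\phi(t)=\int_0^t d(\tau^\alpha)\,\big\langle e^{-v(s-s')}\big\rangle\,\phi(\tau).$$

In terms of $\psi=s^{\theta-1}\phi$, this says that $-\hat\psi'=\theta\langle(\lambda+v)^{-1}\rangle\hat\psi$. Together with $\phi(0^+)=1$, it gives $\hat\psi=\Gamma(\theta)\,e^{-\theta\langle\ln(\lambda+v)\rangle}$. Since $\theta<1$, the contour estimates behind Eq. (12) remain valid with $\theta$ in place of $1/2$, and

$$\phi_\pm(t)=\frac{\Gamma(\theta)}{\pi}\,s^{1-\theta}\int_0^\infty dx\,e^{-xs}\sin\big[\pi\theta F_\pm(x)\big]\,e^{-\theta\langle\ln|x-v_\pm|\rangle}. \tag{31}$$

For rays with $p_+p_->0$, Karamata's theorem now yields

$$\lim_{t\to\infty}t^\alpha\,\Phi(t)=\frac{\Gamma(\theta)^2}{\Gamma(\theta p_+)\Gamma(\theta p_-)}\Big(\frac{1+\alpha}{v_g}\Big)^{\theta}. \tag{32}$$

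In the formal limit $\alpha\to0$, all attempts occur at time zero and Eq. (31) reduces to $\phi_\pm=\langle e^{-v_\pm t}\rangle$. This is the simultaneous-nucleation solution of Ref. [5]. The two models of that paper thus belong to a single solvable family.

## 7. Discussion

We have solved the growing-ray process with continuous nucleation for an arbitrary velocity distribution. Two facts make this possible. The one-sided problem becomes a first-order differential equation after a Laplace transform in the squared time, and the two ends of an exponential interval are reached independently. For rays growing in both directions with an integrable logarithm of the speed, one constant $A$ gives the amplitude of the $t^{-1}$ decay, the density of never-covered points, and the abundance of short rays.

The factorization (18) uses the fact that each seed grows in only one direction. For two-sided growth with random speeds we have found the coverage but not the island distribution. In higher dimensions a point no longer separates space, and the present method does not apply. It would be interesting to know whether the geometric mean speed plays any role there.

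## References

1. J. W. Evans, Rev. Mod. Phys. **65**, 1281 (1993).
2. K. Sekimoto, Int. J. Mod. Phys. B **5**, 1843 (1991).
3. S. Jun, H. Zhang and J. Bechhoefer, Phys. Rev. E **71**, 011908 (2005).
4. E. Ben-Naim and P. L. Krapivsky, Phys. Rev. E **54**, 3562 (1996); arXiv:cond-mat/9603036.
5. P. L. Krapivsky and E. Ben-Naim, *Space covering by growing rays*, J. Phys. A **29**, 2959 (1996). Equation numbers refer to arXiv:cond-mat/9511032.
6. R. M. Bradley and P. N. Strenski, Phys. Rev. B **40**, 8967 (1989); Yu. A. Andrienko, N. V. Brilliantov and P. L. Krapivsky, Phys. Rev. A **45**, 2263 (1992).
7. M. C. Weinberg and D. P. Birnie III, J. Chem. Phys. **105**, 5138 (1996); D. P. Birnie III and M. C. Weinberg, Physica A **230**, 484 (1996).
8. C. Bhattacharjee, I. Molchanov and R. Turin, *Central limit theorem for a birth-growth model with Poisson arrivals and random growth speed*, arXiv:2107.06792.
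9. T. Trauthwein and J. E. Yukich, *Second-order Poincaré inequalities and localization on the Poisson space*, arXiv:2605.23292.
10. G. Last and M. Penrose, *Lectures on the Poisson Process* (Cambridge University Press, 2017), Chap. 4.
11. D. M. Cifarelli and E. Regazzini, Ann. Statist. **18**, 429 (1990). For a survey see L. F. James, B. Roynette and M. Yor, Probab. Surveys **5**, 346 (2008).
12. P. D. Feigin and R. L. Tweedie, Math. Proc. Cambridge Philos. Soc. **105**, 579 (1989).
13. W. Feller, *An Introduction to Probability Theory and Its Applications*, Vol. II, 2nd ed. (Wiley, 1971), Sec. XIII.5.
14. J. F. C. Kingman, *Regenerative Phenomena* (Wiley, 1972), Chaps. 2–4.
15. L. A. Shepp, Z. Wahrsch. Verw. Gebiete **23**, 163 (1972), for the covering criterion; P. J. Fitzsimmons, B. Fristedt and L. A. Shepp, ibid. **70**, 175 (1985), for the regenerative approach.
16. P. J. Fitzsimmons, B. Fristedt and B. Maisonneuve, Z. Wahrsch. Verw. Gebiete **70**, 157 (1985).
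17. *NIST Digital Library of Mathematical Functions*, Eqs. 12.7.14 and 13.4.4.
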